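\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{A product decomposition for the $h$-cobordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\C}{\mathcal C}
\newcommand{\Ct}{\mathcal C^{\sim}_{\theta}}
\newcommand{\CM}{\mathcal C^{\sim}_{\theta_M}}
\newcommand{\A}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hq}{/\!/}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
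\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}

\begin{abstract}
At a $(d-1)$-manifold of handle dimension $k\le (d-2)/2$, we show that the loop space of the $h$-cobordism category is the product of an embedding space and the group completion of the $h$-cobordism space. This holds for every $d$ and every tangential structure. We also extend the fiber sequence of Raptis and Steimle to all $d\neq 4,5$, show that it fails for $d=4,5$ if a non-invertible homotopy $4$-sphere exists, and prove that their connectivity estimate is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\theta$ be a vector bundle of rank $d$. Raptis and Steimle \cite{RS} introduced the \emph{$h$-cobordism category} $\Ct$, a subcategory of the cobordism category of \cite{GMTW, Gen}. Its objects are compact smooth $(d-1)$-manifolds $M$, possibly with boundary, with a bundle map $\eps\oplus TM\to\theta$. Its morphisms are $\theta$-structured $h$-cobordisms $W$ whose horizontal boundary $\partial_hW$ is also an $h$-cobordism. If $\partial_hW$ is a product, $W$ is called \emph{$\partial$-trivial}. Bundles of $\partial$-trivial $h$-cobordisms on $M$ are classified by the $h$-cobordism space $\Hc(M)$, which is stably described by algebraic $K$-theory \cite{WJR}.

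The two constructions are related by canonical maps
\[\Omega_MB\Ct\xleftarrow{\ i\ }\Ct(M,M)\xrightarrow{\ r\ }\Hc(M).\]
In \cite{RS} the homotopy fibers of $r$ are identified, and $i$ is shown to be a weak equivalence for $d\ge7$. The outcome is the main theorem of that paper: for $d\geq 7$ there is a homotopy fiber sequence
\begin{equation}\label{eq:RS}
\Emb^\sim_\theta(M,N)\to\Omega_MB\Ct\to\Hc(M)
\end{equation}
over each point $(W;M,N)$. The fiber consists of the \emph{$h$-embeddings} $M\to N$, those whose complement is an $h$-cobordism, together with a homotopy between the two $\theta$-structures on $M$. Suppose that $M$ is connected and has \emph{handle dimension $k$}, meaning that it has a handle decomposition with all indices at most $k$. For $\theta_M=\eps\oplus TM$, Raptis and Steimle deduce that the second map in \eqref{eq:RS} is $(d-2k-2)$-connected.

\medskip

We show that whenever this number is non-negative, the fibration \eqref{eq:RS} is trivial, for every $\theta$. Moreover, it has a section which deloops, and in this form the result needs no lower bound on $d$. For the statement, recall that $d\ge 2k+2$ implies $M\cong P\times I$ for some $P$ (Lemma \ref{lem:desuspend}). We fix such an identification. Placing $h$-cobordisms side by side in the direction of $I=[0,1]$ then makes $\Hc(M)$ a monoid.

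\begin{thm}\label{thm:product}
Let $M$ be a connected object of $\Ct$. Assume that $M$ has handle dimension $k$ with $d\ge 2k+2$, or that $d\ne5$ and $M\cong P\times I$ for a compact manifold $P$. Then there is a homotopy fiber sequence
\[\Emb^\sim_\theta(M,M)\to B\Hc(M)\to B\Ct\]
over $M$, and a weak equivalence
\[\mu_\theta\colon\Emb^\sim_\theta(M,M)\times\Omega B\Hc(M)\xrightarrow{\ \simeq\ }\Omega_MB\Ct .\]
If $d\neq4,5$, then $\Hc(M)\simeq\Omega B\Hc(M)$, and $\mu_\theta$ identifies \eqref{eq:RS} with the product fibration.
\end{thm}

The method of \cite{RS} requires all morphisms to be invertible. Theorem \ref{thm:product} holds for $d=4,5$ whether or not they are. The next result explains why these two dimensions are special. Its second part uses the following statement.

\begin{quote}
(S) There is a smooth homotopy $4$-sphere $\Sigma$ such that $\Sigma^\circ=\Sigma-\inter D^4$ does not embed smoothly in $S^4$.
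\end{quote}

\noindent This has been announced in \cite[Theorem 1.1(3)]{OAI}; we take the statement from the account in \cite{Ver}. We have not verified that preprint, so we keep (S) as a hypothesis. It is used nowhere else.

\begin{thm}\label{thm:dimension}
Let $M$ be any non-empty object of $\Ct$.
\begin{enumerate}
\item If $d\ne4,5$, or if $d=5$ and $M$ is closed, then $i$ is a weak equivalence and \eqref{eq:RS} is a homotopy fiber sequence.
\item Assume \textup{(S)}. In all remaining cases, $\pi_0\Ct(M,M)$ is not a group. Thus $i$ is not a weak equivalence, and there is no fiber sequence \eqref{eq:RS} compatible with $i$ and $r$ over all points of $\Hc(M)$.
\end{enumerate}
\end{thm}

Write $\hat r\colon\Omega_MB\Ct\to\Omega B\Hc(M)$ for the projection given by Theorem \ref{thm:product}. It is split surjective on all homotopy groups. The range in which it is bijective cannot be improved, for any pair $(d,k)$ with $d\geq 2k+2$.

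\begin{thm}\label{thm:optimal}
Let $M$ be connected of handle dimension $k$, let $d\ge2k+2$, and let $\theta=\theta_M$. Then $\hat r$ is $(d-2k-2)$-connected. If $H^k(M;\ZZ/2)\ne0$, and if $M$ is orientable in case $d=4$, then $\hat r$ is not $(d-2k-1)$-connected.
\end{thm}

Finally, \cite[Corollary 1.3]{RS} relates the loop space of $B\CM$ to that of the smooth Whitehead space. We can remove the loops in a range. By Igusa's theorem \cite{Igu}, the number $c$ below may be taken to be about $d/3$.

\begin{cor}\label{cor:Wh}
Let $M$ be connected of handle dimension $k$, with $d\ge\max(6,2k+2)$. Suppose that the map from $\Hc(M)$ to the stable $h$-cobordism space is $c$-connected. Then there are maps
\[(B\CM)_M\longleftarrow B\Hc(M)\longrightarrow\Wh^{\operatorname{diff}}(M)\]
which are $(d-2k-2)$-connected and $c$-connected, respectively. The subscript denotes the component of $M$.
\end{cor}

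Some hypothesis on $M$ is necessary in Theorem \ref{thm:product}. For a closed manifold which is $h$-cobordant to a non-diffeomorphic one \cite{Mil}, the map $r$ is not even surjective on $\pi_0$. We do not determine the weakest such hypothesis, nor do we describe $B\Ct$ for $d=4,5$ outside the cases above.

\medskip

Besides \cite{RS}, we use several older ideas. Theorem \ref{thm:dimension}(i) combines the argument of \cite{RS} with the Poincar\'e conjecture and with Stallings' theorem on the invertibility of $5$-dimensional $h$-cobordisms \cite{Sta}; see also \cite{HJ}. The monoid structure on $\Hc(P\times I)$ is classical \cite{Hat}. The classes which prove Theorem \ref{thm:optimal} are double point invariants in the sense of Dax \cite{Dax}. A block analogue of $B\Ct$ is studied by Mu\~noz-Ech\'aniz \cite{ME}.

The plan is as follows. Section \ref{sec:cat} collects what we need from \cite{RS}. Section \ref{sec:monoids} shows that certain factorizations of a monoid survive group completion. Section \ref{sec:inv} proves Theorem \ref{thm:dimension}. In Section \ref{sec:comparison} we construct such a factorization of the endomorphism monoid of $M$ and prove Theorem \ref{thm:product}. The last two results are proved in Section \ref{sec:tangent}.

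\section{The $h$-cobordism category}\label{sec:cat}

We use the definitions of \cite[Section 2]{RS}, and abbreviate the $h$-cobordism category without tangential structures to $\C$. Manifolds are smooth, corners are straightened without comment, and ``equivalence'' means weak equivalence. The source-target map of $\Ct$ is a Serre fibration \cite[Lemma 4.1]{RS}, and cylinders are identities up to homotopy. We may therefore treat $\Ct$ as an $\infty$-category with the same morphism spaces and classifying space \cite{Har}. Likewise, monoids are understood to be $E_1$-monoids.

By \cite[Section 5.2]{RS}, the space $\C(L,N)$ classifies bundles of compact $d$-manifolds $W$ with disjoint embeddings of $L$ and $N$ into $\partial W$ which satisfy the $h$-cobordism conditions. The space $\Hc(L)$ has the same description with an embedding of $L$ alone; the closure of $\partial W-L$ is then called the \emph{free boundary}. Forgetting one of the two embeddings gives homotopy fiber sequences
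\begin{equation}\label{eq:fibers}
\begin{gathered}
\Emb^\sim_\theta(N,N')\to\Ct(L,N)\xrightarrow{\ r\ }\Hc(L),\\
\Emb^\sim(L,L')\to\C(L,N)\xrightarrow{\ r'\ }\Hc(N),
\end{gathered}
\end{equation}
where $N'$ and $L'$ are the free boundaries of the chosen base points. The first is established, for all $d$, in \cite[Sections 5.3--5.4]{RS}. The second follows by reversing cobordisms.

An $h$-embedding $e\colon N\to N'$ determines morphisms
\[\rho(e)\colon N'\to N,\qquad\lambda(e)\colon N\to N'.\]
Both are the cylinder on $N'$, with $N$ embedded by $e$ in the outgoing, respectively incoming, end. Attaching a collar changes a manifold by a diffeomorphism which is unique up to contractible choice. Hence, also in families, $\rho(e)\circ W$ is $W$ with its outgoing embedding restricted along $e$, and $W\circ\lambda(e)$ is $W$ with its incoming embedding restricted along $e$. We will use the following consequences.
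\begin{itemize}
\item[(a)] $\rho(ef)\simeq\rho(f)\circ\rho(e)$ and $\lambda(ef)\simeq\lambda(e)\circ\lambda(f)$. The identity of $N$, made into an $h$-embedding by shrinking along a collar, is sent to the identity morphism.
\item[(b)] Up to homotopy, every morphism has the form $\rho(e)\circ W'$ with $W'$ $\partial$-trivial.
\item[(c)] If the horizontal boundary of $W\colon L\to N$ is a composite of two $h$-cobordisms, the first of which is $V$, then $W$ factors through the object $L\cup_{\partial L}V$.
\end{itemize}

\section{Monoids and their classifying spaces}\label{sec:monoids}

For a monoid $G$, let $G^\times$ be the union of its invertible components. We write $X\otimes_GY$ for the two-sided bar construction and $X\hq G=X\otimes_G*$. The next lemma is a homotopical version of an exact (Zappa--Sz\'ep) factorization.

\begin{lem}\label{lem:factorization}
Let $A\to G$ be a map of monoids. Let $\rho,\lambda\colon E\to G^\times$ be maps of spaces, with $\rho(e_0)\simeq1$ for some $e_0$. Suppose that
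\[E\times A\to G,\ (e,a)\mapsto\rho(e)a,\qquad A\times E\to G,\ (a,e)\mapsto a\lambda(e)\]
are equivalences. Then $A^\times$ is the preimage of $G^\times$, and the map
\[E\times\Omega BA\to\Omega BG,\qquad(e,\alpha)\mapsto\rho(e)\alpha,\]
is an equivalence.
\end{lem}

\begin{proof}
The map $\pi_0A\to\pi_0G$ is injective. Suppose that $a\in\pi_0A$ has an inverse $\rho(e)b$ in $\pi_0G$. Then $\rho(e)ba=\rho(e_0)1$, so $e=e_0$ in $\pi_0E$ and the inverse is $b$. This proves the first claim.

The given equivalences therefore restrict to $E\times A^\times\simeq G^\times$ and $A^\times\times E\simeq G^\times$. The second shows that $A\otimes_{A^\times}G^\times\to G$ is an equivalence. Taking inverses in the first shows that $G^\times$ is the free left $A^\times$-space on $e\mapsto\rho(e)^{-1}$. Together these give an equivalence
\begin{equation}\label{eq:leftbasis}
A\times E\xrightarrow{\ \simeq\ }G,\qquad(a,e)\mapsto a\rho(e)^{-1}.
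\end{equation}

Now $\rho$ identifies $G\hq A$ with $E$, and the quotient map $G\to G\hq A$ with the projection $E\times A\to E$. For $g\in G$, the homotopy fiber over $\rho(f)$ of left multiplication by $g$ on $G\hq A$ is thus the space of triples
\[(e,\ a,\ \text{a path from } g\rho(e)\text{ to }\rho(f)a).\]
Such a path amounts to a path from $\rho(f)^{-1}g$ to $a\rho(e)^{-1}$, so this space is contractible by \eqref{eq:leftbasis}.

Hence $G$ acts on $G\hq A$ by equivalences. The homotopy orbits of this action are $BA$, so $G\hq A\to BA\to BG$ is a homotopy fiber sequence by \cite[Proposition 1.6]{Seg}. The connecting map $\Omega BG\to G\hq A$ is a principal $\Omega BA$-fibration, and its restriction to $G$ is the quotient map. Thus $\rho$ is a section of it, which proves the second claim.
\end{proof}

\begin{lem}\label{lem:acyclic}
Let $\mathcal D$ be an $\infty$-category with $B\mathcal D$ connected, let $X$ be an object, and let $G=\mathcal D(X,X)$. If $\mathcal D(X,Y)\hq G$ is acyclic for every $Y$, then the homotopy fiber of $BG\to B\mathcal D$ is acyclic.
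\end{lem}

\begin{proof}
The homotopy colimit of $\mathcal D(X,-)$ is contractible, both over $\mathcal D$ and over the full subcategory on $X$. Passing to $G$-orbits identifies $BG\to B\mathcal D$ with the projection
\[\hocolim_{Y\in\mathcal D}\,\mathcal D(X,Y)\hq G\to B\mathcal D.\]
All maps in this diagram are homology equivalences. So the homotopy fiber has the homology of $\mathcal D(X,Y)\hq G$, by the homology fibration theorem (\cite{MS}; see also \cite[Section 7]{GMTW}).
\end{proof}

\section{Invertibility of $h$-cobordisms}\label{sec:inv}

The following proposition is known. In dimension $5$ it is due to Stallings \cite{Sta}. We include a version of his engulfing argument, since we need the smooth statement relative to the boundary.

\begin{prop}\label{prop:stallings}
Every $\partial$-trivial $h$-cobordism of dimension different from $4$ is invertible.
\end{prop}

\begin{proof}
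It suffices to give each connected $(W;M,N)$ a $\partial$-trivial left inverse. In dimensions at least $6$, use the $s$-cobordism theorem. In dimensions at most $3$, $W$ is a product. For dimension $3$ this follows from the Poincar\'e conjecture \cite{MT} together with \cite[Chapter 10]{Hem}, and with \cite{Liv} when $M=\RR P^2$.

Let $\dim W=5$. Handle trading \cite[Section 7.1]{FQ} gives a Morse function $f\colon W\to[0,1]$ which is the projection near $\partial_hW=[0,1]\times\partial M$, and whose critical points have index $2$ below $\frac12$ and index $3$ above $\frac12$. By an \emph{open collar} of $M$ we mean the image of $[0,\frac23)\times M$ under a collar embedding $[0,\frac23]\times M\to W$ which is the inclusion on $[0,\frac23]\times\partial M$. We claim that $W_-=f^{-1}[0,\frac12]$ lies in an open collar.

Let $U$ be any open collar, and let $D$ be the union of the descending $2$-disks. All isotopies below are supported in $\inter W$. The gradient flow moves $W_-$ into any neighborhood of $M\cup([0,\frac12]\times\partial M)\cup D$. So it is enough to isotope $D$ into $U$.

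As $U\to W$ is an equivalence, $D$ is homotopic relative to a neighborhood of $\partial D$ to an embedding in $U$. A generic homotopy is an isotopy except at finitely many times, when two sheets cross. By induction, it suffices to treat an embedding $D''$ obtained by one crossing from an embedding $D'\subset U$. The crossing pushes a finger along an arc $\gamma$ which meets $D'$ only in its endpoints. Hence $D''$ is isotopic into any neighborhood of $D'\cup\gamma$. The arc is homotopic into $U$ relative to a neighborhood of its endpoints. Since $2+2<5$, a generic such homotopy is an isotopy avoiding $D'$. The claim follows by isotopy extension.

Symmetrically, $f^{-1}[\frac12,1]$ lies in an open collar $U'$ of $N$. Then $W-U'$ is a copy of $W$ which forms an initial segment of the product $\overline U$. The rest of $\overline U$ is a left inverse; it is an $h$-cobordism by the two-out-of-three property.
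\end{proof}

\begin{cor}\label{cor:hemb}
For $d\ne5$, every $h$-embedding $e\colon N\to N'$ of $(d-1)$-manifolds has an inverse $h$-embedding up to isotopy. In particular, $\rho(e)$ and $\lambda(e)$ are invertible.
\end{cor}

\begin{proof}
The complement $V$ of $e$ has dimension $d-1\ne4$, so it has an inverse $V'$. In the sequence $N\subset N'\subset N'\cup V'\subset N'\cup V'\cup V$, both twofold composites attach a collar. Apply the two-out-of-six property, and then (a).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:dimension}.}
(i) By (b), Proposition \ref{prop:stallings} and Corollary \ref{cor:hemb}, every morphism in the component of $M$ in $\C$ is invertible. (If $M$ is closed, all these morphisms are $\partial$-trivial.) Inverses lift to $\Ct$ by the last part of the proof of \cite[Proposition 4.4]{RS}. The proof of \cite[Proposition 4.5]{RS} then shows that $i$ is an equivalence. Neither of these two arguments involves the dimension. Now apply \eqref{eq:fibers}.

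(ii) We first show that $\Sigma^\circ$ does not embed in $\RR\times Y$ for any compact $3$-manifold $Y$; compare \cite[Corollary 20]{Ver}. As $\Sigma^\circ$ is simply connected, an embedding lifts to any covering. After doubling we may thus take $Y$ to be closed, connected and orientable, and we obtain an embedding in $\RR\times\widetilde Y$. By geometrization \cite{MT}, the prime summands of $Y$ have universal covers $S^3$, $\RR^3$ or $S^2\times\RR$. These are open subsets of $S^3$, and $\widetilde Y$ is a connected sum of copies of them along a tree. So every compact subset of $\widetilde Y$ has a neighborhood which embeds in $S^3$. Then $\Sigma^\circ$ embeds in $\RR\times S^3\subset S^4$, contrary to (S).

For $d=4$, let $W$ be the cylinder $[0,1]\times M$ with an interior disk replaced by $\Sigma^\circ$. The standard framing of the disk extends from the boundary over $\Sigma^\circ$. Indeed, the obstruction in $\pi_3SO(4)$ is detected by the Euler and Pontryagin numbers, and these agree for $\Sigma$ and $S^4$. So $W$ has a $\theta$-structure making it an endomorphism of $M$. If it were invertible, $\Sigma^\circ$ would embed in $[0,1]\times M$.

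For $d=5$ and $\partial M\ne\varnothing$, let $W$ be the boundary connected sum of $[0,1]\times M$ and $[0,1]\times\Sigma^\circ$, formed in the horizontal boundary. The cylindrical $\theta$-structure extends, because $[0,1]\times M$ is a deformation retract of $W$. So $W$ is an endomorphism of $M$ with $\Sigma^\circ\subset\partial_hW$. If it were invertible, $\Sigma^\circ$ would embed in $[0,1]\times\partial M$.
\qed

\section{Comparison with the $h$-cobordism space}\label{sec:comparison}

\subsection{\normalfont\textit{Outline}}
We will realize $\Hc(M)$ as a submonoid of $\C(M,M)$ and apply Lemma \ref{lem:factorization}. We must then show that the other objects of $\C$ do not affect the component of $M$ in $B\C$. This is easy unless $d=5$. Tangential structures are added at the end. The starting point is a standard fact about thickenings (compare \cite{Wall}).

\begin{lem}\label{lem:desuspend}
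A compact $n$-manifold of handle dimension $k$, with $n\ge2k+1$, is diffeomorphic to $P\times I$ for some $P$ of handle dimension $k$.
\end{lem}

\begin{proof}
By induction, consider a $j$-handle attached to $P\times I$, where $1\le j\le k$. As $(j-1)+k<n-1$, the attaching sphere can be moved off the cores of the handles of $P\times\partial I$, and so into $\partial P\times I$. As $n-1\ge2j$, it is homotopic, and then isotopic, to an embedding in $\partial P\times\{\frac12\}$. Its normal bundle has rank $n-j>j$, so the last vector of its framing can be deformed into the direction of $I$. The handle is now the product of $I$ with a handle attached to $P$.
\end{proof}

For the rest of this section we may therefore assume that $M=P\times I$ with $P$ connected, and that $P$ has handle dimension $1$ if $d=5$. We write
\[E=\Emb^\sim(M,M),\qquad G=\C(M,M).\]

\subsection{\normalfont\textit{Marked manifolds}}

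\begin{defn}
A \emph{marking} of a $(d-1)$-manifold $N$ is an embedding $P\subset\partial N$ such that the inclusions of $P$ and of $\partial N-\inter P$ into $N$ are equivalences. We mark $M$ by $P\times\{0\}$. For marked manifolds $L$ and $N$, let $\A(L,N)$ be the space of morphisms $W\colon L\to N$ together with a \emph{strip} $[0,a]\times P\subset\partial_hW$ which joins the two markings. Put $\A=\A(M,M)$.
\end{defn}

In the embedded model of $\C$, we place marked manifolds so that $P$ is always the same subset of Euclidean space, and we require a cobordism of length $a$ to contain $[0,a]\times P$. These spaces are then closed under composition.

\begin{lem}\label{lem:marked}
For every marked $N$, the maps $r\colon\A(N,M)\to\Hc(N)$ and $r'\colon\A(M,N)\to\Hc(N)$ are equivalences.
\end{lem}

\begin{proof}
By symmetry we need only treat $r$. Put $T=([0,a]\times P)\cup_{\{a\}\times P}M$. The homotopy fiber over $(W;N,N')$ consists of the embeddings $T\to N'$ which meet $\partial N'=\partial N$ in $\{0\}\times P$, agree there with the marking, and restrict to an $h$-embedding of $M$. Since $M=P\times I$, the manifold $T$ is a collar on $P$. Without the last condition, the space of these embeddings is therefore contractible.

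The last condition is automatic. Indeed, $P$ and $\partial N-\inter P$ include by equivalences into $N$, hence into $W$, hence into $N'$. The closure of $N'-T$ is a copy of $N'$, so it is an $h$-cobordism from $\partial M-\inter P$ to $\partial N'-\inter P$. Adding the strip to it gives $N'-\inter M$, which is thus an $h$-cobordism from $\partial M$ to $\partial N'$.
\end{proof}

In particular $\A\simeq\Hc(M)$. For $W\in\A$, the incoming end can be slid onto the strip. So this equivalence can also be described by regarding $W$ as an $h$-cobordism on its strip $[0,a]\times P\cong M$. Composition in $\A$ places such $h$-cobordisms side by side, and we take $\A$ as our model for the monoid $\Hc(M)$.

\subsection{\normalfont\textit{The decomposition (without $\theta$-structures)}}

\begin{lem}\label{lem:torsor}
For every $h$-embedding $j\colon M\to N'$, the map $j_*\colon E\to\Emb^\sim(M,N')$ is an equivalence. In particular, $\pi_0E$ is a group.
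\end{lem}

\begin{proof}
For $d\ne5$ this follows from Corollary \ref{cor:hemb}. Let $d=5$. For every finite set $S\subset\inter M$, the map $M-S\to N'-j(S)$ is an equivalence. By induction over the Fadell--Neuwirth fibrations, $j$ induces equivalences of framed configuration spaces. It therefore induces equivalences on all stages of the Taylor tower of $\Emb(M,-)$ \cite{Wei}. The tower converges, because the handles of $M$ have codimension at least $3$ (\cite[Corollary 2.5]{GW}, \cite{GK}). So $\Emb(M,M)\to\Emb(M,N')$ is an equivalence.

It remains to compare components. If $je$ is an $h$-embedding, then $e\colon M\to M$ is a homotopy equivalence. In this codimension it is then an $h$-embedding, as in the proof of \cite[Proposition 5.10]{RS}.
\end{proof}

\begin{prop}\label{prop:free}
For every marked $N$, the following maps are equivalences:
\begin{align*}
E\times\A(N,M)&\to\C(N,M),&(e,x)&\mapsto\rho(e)\circ x,\\
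\A(M,N)\times E&\to\C(M,N),&(x,e)&\mapsto x\circ\lambda(e).
\end{align*}
\end{prop}

\begin{proof}
The first is a map over $\Hc(N)$. By \eqref{eq:fibers} and Lemma \ref{lem:marked}, the induced map of homotopy fibers over $(W;N,N')$ is $j_*\colon E\to\Emb^\sim(M,N')$, where $j$ is the restriction of a collar $T\to N'$. This is an equivalence by Lemma \ref{lem:torsor}. The second map is symmetric.
\end{proof}

Since $\pi_0E$ is a group, $\rho$ and $\lambda$ take values in $G^\times$. Lemma \ref{lem:factorization} now gives an equivalence
\begin{equation}\label{eq:BG}
E\times\Omega B\A\xrightarrow{\ \simeq\ }\Omega BG.
\end{equation}

\begin{prop}\label{prop:component}
The map $BG\to B\C$ is an equivalence onto the component of $M$.
\end{prop}

\begin{proof}[Proof for $d\ne5$]
We show that every object $L$ of this component is isomorphic to $M$. As cobordisms can be reversed, there is a morphism $W\colon M\to L$. Let $N'$ be the free boundary of $r(W)$. There is an $h$-embedding $L\to N'$, and by Lemma \ref{lem:marked} there is also an $h$-embedding $M\to N'$. Both give isomorphisms in $\C$ by Corollary \ref{cor:hemb}.
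\end{proof}

\subsection{\normalfont\textit{The case $d=5$}}
Here Corollary \ref{cor:hemb} is not available. We replace it by a commutativity argument.

\begin{proof}[Proof of Proposition \ref{prop:component} for $d=5$]
Let $N$ be an object in the component of $M$.

\smallskip
\emph{Step 1: $N$ has a marking.} The pair $(N,\partial N)$ is homotopy equivalent to $(M,\partial M)$. So $N$ is aspherical and $\pi_1\partial N\to\pi_1N$ is an isomorphism of free groups. A closed $3$-manifold with free fundamental group is determined by the rank and by its orientability (\cite[Chapters 3 and 5]{Hem} and the Poincar\'e conjecture). Thus $\partial N\cong\partial M$ is the double $P\cup P^*$ of $P$. The inclusions of $P$ and $P^*$ into $N$ are isomorphisms on $\pi_1$, hence equivalences.

\smallskip
\emph{Step 2: central endomorphisms.} By Lemma \ref{lem:desuspend}, $P\cong F\times[0,1]$ for a surface $F$. Extend the markings of $M$ and $N$ to embeddings of $F\times[0,3]$, and put $P'=F\times[2,3]$. This is a copy of $P$ which is disjoint from the marking and isotopic to it. Every strip extends compatibly, uniquely up to contractible choice, and so has a parallel strip $[0,a]\times P'$.

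Fix $Z\in\Hc(M)$. Given a cobordism with a strip, we can glue $Z$ to it along $M\cong J\times P'$, where $J\subset(0,a)$ is an interval. Applied to the cylinders, this gives elements $z_M\in\A$ and $z_N\in\A(N,N)$. Sliding $J$ from one end of the parallel strip to the other gives a homotopy
\begin{equation}\label{eq:central}
z_N\circ(-)\simeq(-)\circ z_M\colon\A(M,N)\to\A(M,N).
\end{equation}

In $\partial M-P$, the submanifold $P'$ is isotopic to $P\times\{1\}$. So $z_M$, regarded as an $h$-cobordism on its strip, is $Z$ with a collar attached, up to a fixed reparametrization of $M$. Hence every component of $\A$ contains some $z_M$. The case $N=M$ of \eqref{eq:central} now shows that $\pi_0\A$ is central in $H_*(\A)$. In particular, $\pi_1B\A$ is abelian.

\smallskip
\emph{Step 3: for a suitable $Z$, the morphism $z_N$ factors through $M$ in $\C$.} Take $Z=N\times I$, as an $h$-cobordism on $P\times I=M$. Its free boundary is $N\cup_{P^*}N$. So $\partial_hz_N$ is obtained from $[0,1]\times\partial N$ by replacing $J\times P'$ with $N\cup_{P^*}N$. Cutting along the middle level, which passes through $P^*$, writes it as a composite of two $h$-cobordisms. The first of these, $V$, is a product over $\partial N-\inter P'$ and a copy of $N$ over $P'$.

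By (c), $z_N$ factors through $N\cup V$. Since $P'$ is isotopic to the marking, $N\cup V$ is diffeomorphic to the double $N\cup_PN$. This double is the free boundary of $N\times I$, now regarded as a $\partial$-trivial $h$-cobordism on $P^*\times I\cong M$. By Proposition \ref{prop:stallings}, it is isomorphic to $M$ in $\C$.

\smallskip
\emph{Step 4: $\C(M,N)\hq G$ is acyclic.} Put $X=\A(M,N)$, which is non-empty by Lemma \ref{lem:marked}. Proposition \ref{prop:free}, applied to $M$ and to $N$, shows that $X\otimes_\A G\to\C(M,N)$ is an equivalence. Therefore
\[X\hq\A\simeq\C(M,N)\hq G,\]
compatibly with postcomposition by $z_N$. Choose $Z$ as in Step 3. On the right, this self-map then factors through $G\hq G\simeq*$.

On the left, take homology with coefficients in a field $\mathbb F$, and consider the spectral sequence of the bar construction,
\[\Tor^{H_*(\A)}(H_*(X),\mathbb F)\Longrightarrow H_*(X\hq\A).\]
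By \eqref{eq:central}, $z_N$ acts on $H_*(X)$ as multiplication by the central element $[z_M]$. This element acts as the identity on $\mathbb F$, hence on $\Tor$. So the self-map is both null-homotopic and a homology isomorphism over every field. The space is therefore acyclic.

\smallskip
\emph{Step 5: the fundamental group.} By Lemma \ref{lem:acyclic}, $BG$ maps to the component of $M$ with acyclic homotopy fiber. The kernel $K$ of the induced map on $\pi_1$ is then perfect, and the map is an equivalence if $K$ is trivial \cite{HH}.

A $\theta_M$-structure on either end of an $h$-cobordism extends over it, uniquely up to homotopy. This gives an action of $\pi_1(B\C,M)$ on $\pi_0\Bun(\theta_M,\theta_M)$. Elements of $\A$ fix the identity, since the strip is a deformation retract. The element $\rho(e)$ sends the identity to $\id\oplus De$. By \eqref{eq:BG}, an element of $K$ has the form $\rho(e)\alpha$ with $\alpha\in\pi_1B\A$, and it follows that $\id\oplus De\simeq\id$. The space $\Emb^\sim_{\theta_M}(M,M)$ is connected by \cite[Proposition 5.10]{RS} with $(d,k)=(5,1)$. So $e$ is isotopic to the identity.

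Thus $K$ lies in the image of the abelian group $\pi_1B\A$. Being perfect, it is trivial.
\end{proof}

\subsection{\normalfont\textit{The decomposition (with $\theta$-structures)}}
Let $l_M$ be the $\theta$-structure of $M$ and put $E_\theta=\Emb^\sim_\theta(M,M)$. Let $\A_\theta\subset\Ct(M,M)$ be the monoid of cobordisms with a strip along which the $\theta$-structure is the cylindrical one. The union of the strip and the two ends is a deformation retract of the cobordism. Hence $\A_\theta\to\A$ is an equivalence, and we obtain the map $B\Hc(M)\simeq B\A_\theta\to B\Ct$.

Write $\rho\colon E_\theta\to\Ct(M,M)$ for the inclusion of the fiber of \eqref{eq:fibers} over the cylinder, and define
\[\mu_\theta\colon E_\theta\times\Omega B\A_\theta\to\Omega_MB\Ct,\qquad(e,\alpha)\mapsto i(\rho(e))\,\alpha.\]

\noindent\textbf{Proof of Theorem \ref{thm:product}.}
Without tangential structures, this map is an equivalence $\mu$ by \eqref{eq:BG} and Proposition \ref{prop:component}.

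The space of $\theta$-structures on a composable string of $h$-cobordisms restricts by an equivalence to each of its objects. By \cite[Proposition 1.6]{Seg}, the homotopy fiber of $B\Ct\to B\C$ at $M$ is therefore $\Bun(\eps\oplus TM,\theta)$. Its monodromy is given by transporting structures along $h$-cobordisms. Consider the diagram
\[\xymatrix{
E_\theta\ar[r]^-\rho\ar[d]&\Ct(M,M)\ar[r]^-i\ar[d]&\Omega_MB\Ct\ar[d]\\
E\ar[r]^-\rho&G\ar[r]^-i&\Omega_MB\C.}\]
Each lower space maps to $\Bun(\eps\oplus TM,\theta)$ by transport of $l_M$, and the space above it is the homotopy fiber at $l_M$. For the first two columns this is \cite[Definition 5.9 and Lemma 5.8]{RS}. So both squares are homotopy pullbacks.

Multiplication by any $\alpha\in\Omega B\A_\theta$ gives compatible self-equivalences of the two loop spaces. Hence $\mu_\theta$ is a homotopy base change of $\mu$, and is an equivalence. It follows that the homotopy fiber of $B\A_\theta\to B\Ct$ is $\Omega_MB\Ct\hq\Omega B\A_\theta\simeq E_\theta$.

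If $d\ne4,5$, then $G$ is group-like by Theorem \ref{thm:dimension}(i), and so is $\A$ by Lemma \ref{lem:factorization}. In this case $\mu_\theta$ is the map $E_\theta\times\A_\theta\to\Ct(M,M)$, $(e,x)\mapsto\rho(e)\circ x$. Since $r(\rho(e)\circ x)\simeq r(x)$, it identifies $r$ with the projection.
\qed

\section{The tangent bundle as a $\theta$-structure}\label{sec:tangent}

Let $M$ be connected of handle dimension $k$. Put $n=d-1$ and $m=d-2k-2$, and assume $m\geq 0$.

\begin{prop}\label{prop:firstgroup}
The space $E_{\theta_M}=\Emb^\sim_{\theta_M}(M,M)$ is $(m-1)$-connected. If $H^k(M;\ZZ/2)\ne0$, and if $M$ is orientable in case $d=4$, then it is not $m$-connected.
\end{prop}

\begin{proof}
If $k=0$, then $M=D^n$ and $m=n-1$. The space is the homotopy fiber $\Omega S^n$ of $O(n)\to O(n+1)$, and both claims hold.

If $(d,k)=(4,1)$, then $m=0$ and the first claim is trivial. For the second, $M$ is an orientable handlebody of positive genus. The square of the twist along a non-separating disk is trivial in $\pi_0\Bun(\theta_M,\theta_M)$, since $\pi_1SO(4)=\ZZ/2$. It is non-trivial in $\pi_0\Emb^\sim(M,M)$, since it acts non-trivially on $H_1(\partial M)$. So $E_{\theta_M}$ is disconnected.

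In all other cases $1\le k\le n-3$, and the first claim is \cite[Proposition 5.10]{RS}. For the second, let $Q$ be the homotopy fiber of $\Emb(M,M)\to\Imm(M,M)$ at the identity. Immersion theory gives a homotopy fiber sequence $Q\to E_{\theta_M}\to Q'$, where $Q'$ is a space of sections over $M$ with fiber $\Omega S^n$. As $m+1=n-2k$, the group $\pi_{m+1}Q'$ vanishes for $k\ge2$ and is finitely generated for $k=1$. It thus suffices to show that $\pi_mQ$ is non-trivial, and that it is not finitely generated when $k=1$.

The map from $\Emb(M,M)$ to the second stage of its Taylor tower is $(2n-3k-3)$-connected \cite[Corollary 2.5]{GW}, and $2n-3k-3>m$. So $\pi_mQ\cong\pi_mL_2$, where $L_2$ is the second layer. By \cite[Theorem 9.2]{Wei}, $L_2$ is a space of sections over the unordered configuration space of two points in $M$, which are standard near the diagonal. The fiber at $\{x,y\}$ is the homotopy fiber of $M^2-\Delta\to M^2$ at $(x,y)$. It is $(n-2)$-connected. Its group $\pi_{n-1}$ is free abelian, with one generator up to sign for each homotopy class of paths from $x$ to $y$. These groups form a $\Sigma_2$-equivariant local system $\mathcal P$ on $M^2$.

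Choose a $k$-dimensional finite simplicial complex $Y\simeq M$. By excision, the obstruction groups for sections are Borel cohomology groups of the pair $(Y^2,\Delta)$. This pair is built from free $\Sigma_2$-cells of dimension at most $2k$. Since $m+2k=n-1$, obstruction theory gives
\[\pi_mL_2\cong H^{2k}_{\Sigma_2}(Y^2,\Delta;\mathcal P).\]
In this top degree, surjections of coefficients and restrictions to subcomplexes both induce surjections.

Sending every path to $1$ gives a surjection $\mathcal P\to\ZZ/2$. If $z$ is a non-zero $k$-cycle of $Y$ modulo $2$, then $z\times z$ defines a non-zero top-dimensional cycle of $(Y^2/\Sigma_2,\Delta)$. So $\pi_mL_2$ is non-trivial.

If $k=1$, restrict instead to a circle $S\subset Y$ and reduce $\mathcal P$ modulo $2$. The unordered pairs of distinct points in $S$ form an open M\"obius band. By Poincar\'e duality, the resulting group is the $\ZZ/2$-vector space on the monodromy orbits of classes of paths. For a path within $S$, the number of full turns made by its geodesic representative is invariant under monodromy. It takes infinitely many values, so this vector space is infinite-dimensional.
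\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:optimal}.}
By Theorem \ref{thm:product}, every homotopy fiber of $\hat r$ is $E_{\theta_M}$. Apply Proposition \ref{prop:firstgroup}.
\qed

\medskip

\noindent\textbf{Proof of Corollary \ref{cor:Wh}.}
The left map is that of Theorem \ref{thm:product}, and its connectivity follows from Proposition \ref{prop:firstgroup}.

For the right map we use the stable parametrized $h$-cobordism theorem: the stable $h$-cobordism space is naturally equivalent to $\Omega\Wh^{\operatorname{diff}}(-)$ \cite[Theorems 0.1 and 0.3]{WJR}. We need naturality only for inclusions of codimension zero; see \cite{Pie, GIMM} for coherence in general.

Let $U$ range over the poset of non-empty finite disjoint unions of closed arcs in $S^1$. We obtain a natural $c$-connected map
\[\Hc(P\times U)\to\Omega\Wh^{\operatorname{diff}}(P\times U).\]
Both sides take disjoint unions to products and isotopy equivalences to equivalences. Their homotopy colimits are the factorization homologies over $S^1$ of the group-like monoids $\Hc(M)$ and $\Omega\Wh^{\operatorname{diff}}(M)$. By non-abelian Poincar\'e duality \cite[Theorem 5.5.6.6]{Lur}, we obtain a $c$-connected map of free loop spaces
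\[LB\Hc(M)\to L\Wh^{\operatorname{diff}}(M).\]
It is compatible with the inclusions of the based loops, which correspond to a single arc.

Precompose this map with the inclusion of the constant loops, and postcompose with evaluation. For any pointed space $Y$ and $j\ge1$, there is a split exact sequence $\pi_j\Omega Y\to\pi_jLY\to\pi_jY$, and our composite induces the resulting map on the quotients. This is bijective for $j<c$ and surjective for $j=c$.
\qed

\end{document}
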